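\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Kepler ellipses and two fixed centers]
{Periodic orbits of the two fixed centers problem bifurcating from Kepler
ellipses, for every exponent and every negative energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Kepler ellipses that continue to periodic orbits of the planar
two fixed centers problem when the light center has potential $-\mu/r^p$. The
classification covers every real $p\ne0$ and every negative energy, up to one
degenerate ellipse at one energy for each $p\in(-2,1)$. There are at most three
such ellipses. We give their exact number and their linear stability, and we
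prove that the principal orbit is stable and is a limit of infinitely many
periodic orbits of the same energy.
\end{abstract}

\maketitle

\section{Introduction}

All bounded collision-free orbits of the Kepler problem are periodic, but a small
perturbation usually destroys almost all of them. Finding the ones that survive
is a basic step in the study of the restricted three-body problem and of its
simplified models. The standard tool is averaging: nondegenerate critical points
of the averaged perturbation give periodic orbits (see \cite{Moser}, \cite{YPMD},
and \cite{BO} for time-periodic perturbations). The difficulty in a given problem
is to find all these critical points, because the average is seldom an elementary
function.

Zotos \cite{Zotos} studied numerically a restricted three-body problem in which
one primary has a potential proportional to $r^{-p}$ with $p>1$. Gao and Llibre
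\cite{GL} considered the corresponding problem with two fixed centers and took
$p=-2$, where the average is elementary. They proved that for each energy
$\mathcal H_0\in(-1/2,0)$ one Kepler ellipse, of eccentricity $-2\mathcal H_0$,
continues to small values of the mass parameter. We know of no extension of their
theorem to general exponents. Centers with other exponents have been studied by
topological and variational methods, for instance by Bolotin and Kozlov \cite{BK}
and by Yu \cite{Yu}, but those works do not concern the continuation of Kepler
ellipses.

Two exponents are classical. For $p=1$ the system is Euler's integrable problem,
and for $p=-2$ it is a special case of Lagrange's integrable extension of it (see
\cite{PZ}). Pinzari \cite{Pinzari} found a first integral of the averaged
Newtonian potential, and Pinzari and Zhao \cite{PZ} extended it to Lagrange's
problem.

Here we treat all real exponents and all negative energies. We show that for
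$p\ne0,1$ the averaged potential is strictly monotone along each half of a level
circle of Pinzari's integral, which forces the critical points onto the line of
the centers. On that line we write the average as a combination of Appell series
and count its critical points exactly. The number changes with $p$ at $-2$, $-1$,
$0$ and $1$, so the case treated in \cite{GL} does not predict the general answer.
We also settle the stability of the orbits obtained, which is not considered in
\cite{GL}.

\section{Equations of Motion}

We place the center of mass $1-\mu$ at the origin and the center of mass $\mu$ at
$(1,0)$. Up to this translation, the system of \cite{GL} is the one with
Hamiltonian
\begin{equation}\label{H}
\mathcal H=\frac{p_1^2+p_2^2}{2}-\frac{1-\mu}{r_1}-\frac{\mu}{r_2^{\,p}},
\end{equation}
where $r_1=\sqrt{q_1^2+q_2^2}$ and $r_2=\sqrt{(q_1-1)^2+q_2^2}$. For $p=0$ it is a
Kepler problem, so we assume $p\neq0$. We fix an energy $\mathcal H_0<0$ and put
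\[
d=-2\mathcal H_0 .
\]
A Kepler orbit of energy $\mathcal H_0$ is \emph{admissible} if it meets neither
center. It \emph{can be continued} if, along some sequence $\mu\to0$, there are
periodic solutions of \eqref{H} with energy $\mathcal H_0$ and bounded periods
whose initial conditions converge to a point of that orbit. By reversibility this
does not depend on the sense of motion. A periodic orbit is \emph{elliptic} if its
nontrivial multipliers are nonreal and of modulus one, and \emph{hyperbolic} if
they lie off the unit circle.

For $-1<x<1$ let $\mathcal E_x$ be the Kepler ellipse given in polar coordinates by
\[
r=\frac{1-x^2}{d\,(1-x\cos\theta)} .
\]
It has energy $\mathcal H_0$ and eccentricity $|x|$, and it surrounds both centers
if and only if $x>d-1$. Define
\begin{equation}\label{G}
G(x)=\frac1{2\pi}\int_0^{2\pi}
\frac{(1+x\cos E)(\cos E+x-d)-d\sin^2E}
{\left[(\cos E+x-d)^2+(1-x^2)\sin^2E\right]^{1+p/2}}\,dE .
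\end{equation}
Our results are the following two theorems.

\begin{theorem}\label{t1}
Let $p\ne0$ be real and let $\mathcal H_0<0$.

\noindent{\rm(a)} If an admissible Kepler orbit can be continued, then $d<2$ and
the orbit is $\mathcal E_x$ for a zero $x\in(d-1,1)$ of $G$.

\noindent{\rm(b)} If $x\in(d-1,1)$ is a simple zero of $G$, then $\mathcal E_x$,
with either orientation, continues to a locally unique family of periodic orbits
of energy $\mathcal H_0$, analytic in $\mu$. These orbits are collision-free,
surround both centers and are symmetric with respect to the line of the centers.

\noindent{\rm(c)} There are numbers $d_0=d_0(p)\in(0,2)$ for $p<-1$, and
$d_1=d_1(p)\in(0,1)$ for $-2<p<1$, with $d_0<d_1$ when both are defined, such that
the simple zeros of $G$ in $(d-1,1)$ are exactly the following.
\[
\begin{array}{c|c|c}
\text{exponent}&\text{energy}&\text{simple zeros}\\ \hline
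p\ge1& d<2 & x_1\\ \hline
0<p<1& d<d_1 & x_0<x_1<x_2\\
     & d_1\le d<2 & x_0\\ \hline
-1\le p<0& d<d_1 & x_1<x_2\\ \hline
-2<p<-1& d\le d_0 & x_1\\
       & d_0<d<d_1 & x_1<x_2\\ \hline
p\le-2& d<d_0 & x_1
\end{array}
\]
In all cases not listed there is no simple zero. One has $x_0<d/2\le x_1$. A
multiple zero occurs only for $-2<p<1$ and $d=d_1$; then there is exactly one, and
it is double.

\noindent{\rm(d)} For small $\mu>0$ the orbits coming from $x_0$ and $x_1$ are
elliptic, and those coming from $x_2$ are hyperbolic.
\end{theorem}

\begin{theorem}\label{t2}
Whenever $x_1$ exists and $\mu>0$ is small enough, the periodic orbit coming from
$\mathcal E_{x_1}$ is orbitally stable in the level $\mathcal H=\mathcal H_0$.
Each of its neighborhoods contains infinitely many collision-free periodic orbits
of that level.
\end{theorem}

The bound on $\mu$ depends on $p$ and $\mathcal H_0$. For $p=-2$ formula \eqref{G}
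gives $G=\frac32(x-d)$, so $d_0=1$ and $x_1=-2\mathcal H_0$. This is the orbit of
\cite{GL}; it is therefore stable, and no other admissible ellipse can be
continued. For $p=1$ one gets $x_1=d/2$, the ellipse with foci at the two centers.
For $p=2$, formulas \eqref{series} and \eqref{S2} below show that $x_1$ is the only
root in $(d-1,1)$ of
\[
d^2(2x-d)+(x-d)(1-x^2)(1+dx-x^2)=0 .
\]
We do not decide whether the ellipse given by the double zero at $d=d_1$ can be
continued, and for the orbit coming from $x_0$ we prove only linear stability.

\section{Proof of Theorem \ref{t1}}

The perturbation in \eqref{H} is $\mu(r_1^{-1}-r_2^{-p})$, and the Kepler ellipses
of energy $\mathcal H_0$ have semimajor axis $1/d$. From now on we multiply all
lengths by $d$ and rescale time accordingly. The ellipses then have semimajor axis
$1$ and energy $-1/2$, and the second center is at $c=(d,0)$.

A direct ellipse is determined by its center $z=(z_1,z_2)$, with $|z|<1$. Its foci
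are $0$ and $2z$. Put
\[
\rho=|z-c/2| .
\]
The point $c$ is inside, on or outside the ellipse according as $\rho$ is less
than, equal to or greater than $1-d/2$. For admissible $z$ let $F(z)$ be the time
average of $r_2^{-p}$ along the ellipse. The averaged perturbation is
$d-d^pF(z)$, and $z$ is related to the eccentricity variables of Poincar\'e by an
analytic diffeomorphism. By Proposition \ref{p1} of the Appendix, we must find the
critical points of $F$ and their Hessians.

The ellipse $\mathcal E_x$ has $z=(x,0)$. We write $f(x)=F(x,0)$, and we put
\[
\varepsilon=-1\ \text{ if } 0<p<1,\qquad \varepsilon=1\ \text{ otherwise.}
\]

\subsection*{Reduction to the line of the centers}

\begin{lemma}\label{l1}
If $p=1$, then $F$ depends only on $\rho$. If $p\ne1$, then
\begin{itemize}
\item[(i)] every critical point of $F$ has $z_2=0$;
\item[(ii)] at a critical point $(x,0)$ with $x>d-1$ and $x\ne d/2$, one has
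$F_{z_1z_2}=0$, and $F_{z_2z_2}$ is nonzero with the sign of $\varepsilon(x-d/2)$.
\end{itemize}
In both cases
\begin{equation}\label{circle}
\varepsilon F(z)\ge\varepsilon f(d/2+\rho)\qquad\text{if }\rho<1-d/2 .
\end{equation}
\end{lemma}

The first assertion is Pinzari's theorem \cite{Pinzari} in the plane. The
reflection argument below is the usual one for rearrangements on a circle (cf.\
\cite{BT}).

\begin{proof}
We may assume $\rho>0$. Introduce elliptic coordinates and a new time by
\[
q_1+\mathrm iq_2=\tfrac d2\left(1+\cosh(\lambda+\mathrm i\nu)\right),\qquad
dt=r_1r_2\,d\tau .
\]
Then $\xi=r_1+r_2=d\cosh\lambda$ and $\eta=r_1-r_2=d\cos\nu$. The Kepler motions of
energy $-1/2$ become the motions on the zero level of the separated Hamiltonian
\[
\tfrac12\dot\lambda^2+\tfrac18(\xi-2)^2+\tfrac12\dot\nu^2-\tfrac18(\eta-2)^2,
\]
where the dot denotes $d/d\tau$. On the ellipse, $\xi-2=|q-c|-|q-2z|$. Its maximum
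is $2\rho$, attained on the ray from $c$ through $2z$, and $\xi>d$ there. Hence
the constant $\dot\lambda^2+(\xi-2)^2/4$ equals $\rho^2$. It follows that both
$\xi$ and $\eta$ solve
\[
\dot v^2=P(v),\qquad \ddot v=\tfrac12\frac{dP}{dv},\qquad
P(v)=(v^2-d^2)\left(\rho^2-\tfrac14(v-2)^2\right).
\]
Since $0<\rho<1+d/2$ and $\rho\ne1-d/2$, the roots of $P$ are simple:
\[
-d<\min\{d,2-2\rho\}<\max\{d,2-2\rho\}<2+2\rho .
\]
The function $\eta$ oscillates between the first two roots and $\xi$ between the
last two. By Cauchy's theorem the integrals of $P^{-1/2}$ over these two intervals
are equal, so $\xi$ and $\eta$ have the same period $T$.

Let $\xi_*$ and $\eta_*$ be these oscillations, normalized to be maximal at
$\tau=0$. They are even, have negative derivative on $(0,T/2)$, and depend only on
$\rho$. After a shift of time our ellipse has $\xi=\xi_*(\tau+\delta)$ and
$\eta=\eta_*(\tau)$ for some phase $\delta$. Therefore $F(z)=\Lambda(\delta)/M$,
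where
\[
\Lambda(\delta)=\int_0^TW\big(\xi_*(\tau+\delta),\eta_*(\tau)\big)\,d\tau,\qquad
W=r_1r_2^{1-p},
\]
and $M=\frac14\int_0^T(\xi_*^2-\eta_*^2)\,d\tau$ does not depend on $\delta$. The
function $\Lambda$ is even and $T$-periodic. Splitting the integral at $\tau=0$
gives
\begin{equation}\label{dLambda}
\frac{d\Lambda}{d\delta}=\int_0^{T/2}\Big[W_\xi\big(\xi_*(\tau),\eta_*(\tau-\delta)\big)
-W_\xi\big(\xi_*(\tau),\eta_*(\tau+\delta)\big)\Big]\dot\xi_*(\tau)\,d\tau .
\end{equation}
Since $\partial_\xi\partial_\eta=\frac14(\partial_{r_1}^2-\partial_{r_2}^2)$, we have
\[
W_{\xi\eta}=\tfrac14\,p(1-p)\,r_1r_2^{-1-p}.
\]
If $p=1$, then $\Lambda$ is constant, which proves the first assertion.

Let $p\ne1$, so that $W_{\xi\eta}$ has sign $-\varepsilon$. For
$\tau,\delta\in(0,T/2)$ we have $\eta_*(\tau-\delta)>\eta_*(\tau+\delta)$. Thus
$\varepsilon\,d\Lambda/d\delta>0$ on $(0,T/2)$. Differentiating \eqref{dLambda} at
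$\delta=0$ or $\delta=T/2$ gives
\[
\frac{d^2\Lambda}{d\delta^2}
=-2\int_0^{T/2}W_{\xi\eta}\big(\xi_*(\tau),\eta_*(\tau+\delta)\big)\,
\dot\eta_*(\tau+\delta)\,\dot\xi_*(\tau)\,d\tau .
\]
This has sign $\varepsilon$ at $\delta=0$ and sign $-\varepsilon$ at $\delta=T/2$.

Shifting the time in $\lambda$ but not in $\nu$ produces a smooth family of Kepler
ellipses $z(\delta)$ with the same $\rho$. So at a critical point of $F$ we must
have $\delta\in\{0,T/2\}$ modulo $T$. Then $\eta=-d$ and $\dot\xi=0$ at
$\tau=T/2$. This means that the ellipse crosses the line of the centers
perpendicularly, and (i) follows.

Let $x>d-1$. At the right vertex of $\mathcal E_x$ we have $\eta=d$ and
$\xi=2+2(x-d/2)$. Hence $\delta=0$ if $x>d/2$, and $\delta=T/2$ if $x<d/2$. This
gives \eqref{circle}. At $(x,0)$ the vector $dz/d\delta$ is tangent to the circle
$\rho=$ const, so it is vertical. If $(x,0)$ is critical, then
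$d^2\Lambda/d\delta^2=MF_{z_2z_2}|dz/d\delta|^2$. Together with the evenness of $F$
in $z_2$, this proves (ii).
\end{proof}

\subsection*{The averaged function on the line of the centers}

From now on a prime denotes the derivative in $x$ with $d$ fixed, and
\[
m=p/2,\qquad y=x-d,\qquad u=\cos E,\qquad
\langle\,\cdot\,\rangle=\frac1{2\pi}\int_0^{2\pi}\cdot\ dE .
\]
The ellipse $\mathcal E_x$ is $q=(x+\cos E,\sqrt{1-x^2}\sin E)$, with
$dt=(1+xu)\,dE$. Therefore
\[
f=\big\langle(1+xu)R^{-m}\big\rangle,\qquad R=(u+y)^2+(1-x^2)(1-u^2).
\]
Integration by parts gives
$\langle uR^{-m}\rangle=\langle(1-u^2)\partial_uR^{-m}\rangle$. Moreover
$(1+xu)R'+(1-u^2)R_u=2Q$, where
\[
Q=(1+xu)(u+y)-d(1-u^2).
\]
Hence
\begin{equation}\label{fG}
f'=-p\,G,\qquad G=\big\langle R^{-m-1}Q\big\rangle ,
\end{equation}
and $G$ is the function \eqref{G}. If $x<d-1$, then $u+y<0$, so $Q<0$ and $G<0$.
It remains to study $x\in(d-1,1)$, which requires $d<2$. There $|x|<1$ and $|y|<1$.

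\begin{lemma}\label{l2}
Put $a=1-x^2\sigma$ and $b=1-y^2\sigma$, and define polynomials $e_N(x,y)$ by
\[
\Psi=(1-xy\sigma)\,a^{-1/2}b^{-m}=\sum_{N\ge0}e_N\sigma^N .
\]
Then, for $|x|,|y|<1$,
\begin{equation}\label{series}
f=\sum_{N\ge0}\frac{(m)_N}{N!}\,e_N ,
\end{equation}
where $(m)_N=m(m+1)\cdots(m+N-1)$. The series can be differentiated term by term.
\end{lemma}

\begin{proof}
The series converges locally uniformly in the complex bidisc, by Cauchy's
estimates, and $f$ is analytic on $(-1,1)^2$. So it suffices to take $x,y$ small.
Write $R=\Delta-x^2\sin^2E$ with $\Delta=1+2yu+y^2$. Then
\[
R^{-m}=\sum_{n\ge0}\frac{(m)_n}{n!}x^{2n}\sin^{2n}\!E\ \Delta^{-m-n}.
\]
We use the classical formula \cite[3.665.2]{GR}
\[
\big\langle\sin^{2n}\!E\ \Delta^{-\alpha}\big\rangle
=\frac{(1/2)_n}{n!}\,{}_2F_1(\alpha,\alpha-n;n+1;y^2),
\]
and the following identity, obtained by integrating by parts:
\[
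\big\langle u\sin^{2n}\!E\ \Delta^{-\alpha}\big\rangle
=-\frac{2\alpha y}{2n+1}\big\langle\sin^{2n+2}\!E\ \Delta^{-\alpha-1}\big\rangle .
\]
With $\alpha=m+n$ they give
\[
f=\sum_{n,l\ge0}\frac{(1/2)_n}{n!}\frac{(m)_l}{l!}\,x^{2n}y^{2l}
\left[\frac{(m)_{n+l}}{(n+l)!}-xy\,\frac{(m)_{n+l+1}}{(n+l+1)!}\right].
\]
This combination of two Appell series $F_1$ is \eqref{series}.
\end{proof}

Since $x'=y'=1$, a direct computation gives
$\Psi'=\sigma a^{-3/2}b^{-m-1}S$, where $S$ has the three equivalent forms
\begin{align}
S&=(x^3\sigma-y)\,b+p\,y\,a\,(1-xy\sigma)\label{S1}\\
&=d^2(x+y)\,\sigma-(1-p)\,y\,a\,(1-xy\sigma)\label{S2}\\
&=ab\,\big[d\,g-(1-p)y\big],\qquad g=\frac{x^2\sigma}a-p\,\frac{y^2\sigma}b .\label{S3}
\end{align}

For $p<-1$ we also need the behavior of $G$ at $x=1$.

\begin{lemma}\label{l3}
Let $p<-1$ and $0<d<2$. Then $G$ has a finite limit $G(1)$ as $x\to1$. There is
$d_0\in(0,2)$ such that $G(1)$ is positive for $d<d_0$, zero for $d=d_0$ and
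negative for $d>d_0$. If $-2<p<-1$, then $d_0<1$.
\end{lemma}

\begin{proof}
Put $s=-p>1$ and $v=u+y$. For $s\ge2$ the integrand of $G$ is bounded. For $s<2$ it
is $O(|v|^{s-2})$, which is uniformly integrable while $y$ stays in a compact subset
of $(-1,1)$. So the limit exists, and with $y=1-d$ it equals
\[
G(1)=\big\langle|v|^{s-2}\big[(1+u)v-d(1-u^2)\big]\big\rangle .
\]
Define the following functions of $y$:
\[
U=\langle|v|^{s-2}v\rangle,\qquad
V=\langle|v|^{s-2}vu\rangle=(s-1)\langle|v|^{s-2}(1-u^2)\rangle>0 .
\]
Then
\[
G(1)=\frac{V\,\Gamma}{s-1},\qquad \Gamma(y)=(s-1)\frac UV+s-2+y .
\]
The formula for $G(1)$ shows that $\Gamma>0$ near $y=1$ and $\Gamma<0$ near
$y=-1$. From $U_y=(s-1)\langle|v|^{s-2}\rangle$ and
$V_y=(s-1)\langle|v|^{s-2}u\rangle$ we obtain
\[
V_y+yU_y=(s-1)U,\qquad U_y+yV_y=sV .
\]
So $w=U/V$ satisfies $(1-y^2)w_y=s+yw-(s-1)w^2$. At a zero of $\Gamma$ we have
$(s-1)w=2-s-y$, and therefore
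\[
(1-y^2)\,\Gamma_y=3(1-y)(s-1+y).
\]
This is positive if $s\ge2$. If $s<2$, then $\Gamma<0$ for $y\le0$, because $U$ has
the sign of $y$. So every zero has $y>0$, and the expression is again positive.
Thus $\Gamma$ has exactly one zero $y=1-d_0$, and the lemma follows.
\end{proof}

We now count the zeros of $G$ in three ranges of $p$.

\subsection*{Case I: $p\ge1$}

We claim that $f''>0$ on $(d-1,1)$. If $\tanh A=x\sqrt\sigma$ and
$\tanh B=y\sqrt\sigma$, then
\[
\Psi=b^{1/2-m}\cosh(A-B),\qquad
A-B=\int_0^d\frac{\sqrt\sigma\,dv}{1-(y+v)^2\sigma}.
\]
Expanding the hyperbolic cosine, we get
\begin{equation}\label{cosh}
\Psi=\sum_{n\ge0}\frac{\sigma^n}{(2n)!}\int_{[0,d]^{2n}}
(1-y^2\sigma)^{-(m-1/2)}\prod_{l=1}^{2n}\big(1-(y+v_l)^2\sigma\big)^{-1}dv .
\end{equation}
Let $\gamma_0,\gamma_1,\dots,\gamma_{2n}$ be independent gamma variables of shapes
$m-\frac12,1,\dots,1$, with $\gamma_0=0$ if $m=\frac12$. A gamma variable $\gamma$
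of shape $\alpha$ satisfies $\E e^{\gamma w}=(1-w)^{-\alpha}$ for $w<1$. So the
coefficient of $\sigma^N$ in the integrand of \eqref{cosh} is
\[
\frac1{N!}\,\E\Big(\gamma_0y^2+\sum_{l=1}^{2n}\gamma_l(y+v_l)^2\Big)^N ,
\]
which is a convex function of $y$. Hence $e_N''\ge0$ for all $N$, and the term
$n=1$ of \eqref{cosh} shows that $e_2''\ge2d^2$. All the coefficients in
\eqref{series} are positive, so the claim holds.

The integrand $(1+xu)R^{-m}$ is not integrable in $E$ for $x=d-1$ or $x=1$. By
Fatou's lemma $f\to\infty$ at both ends of the interval. So $G$ has exactly one
zero $x_1$, and $f''(x_1)>0$. At $x=d/2$, formula \eqref{S2} gives
\[
\Psi'=(1-p)\,x\sigma(1+x^2\sigma)\,a^{-m-3/2}.
\]
By \eqref{series}, $f'(d/2)$ is zero for $p=1$ and negative for $p>1$. Thus
$x_1=d/2$ for $p=1$, and $x_1>d/2$ for $p>1$.

\subsection*{Case II: $p\le-2$}

Put $\kappa=-m-1\ge0$. As a polynomial in $u$, $Q$ has degree at most two, is
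negative at $u=-1$ and is positive at $u=1$. So it changes sign at a single point
$u_0\in(-1,1)$.

If $x\le d/2$, then $y\le-|x|$ and $R_u=2(y+x^2u)\le0$. Hence
\[
G\le R(u_0)^\kappa\langle Q\rangle=\tfrac32\,y\,R(u_0)^\kappa<0 .
\]

Next we show that $G'>0$ at every zero of $G$. Let $\beta$ be the value of $R'/R$
at $u_0$. At a zero of $G$,
\begin{equation}\label{Gprime}
G'=\langle R^\kappa Q'\rangle+\kappa\big\langle R^{\kappa-1}(R'-\beta R)\,Q\big\rangle .
\end{equation}
The first term is positive, because $Q'=u^2+(x+y)u+1$ and $|x+y|<2$. To treat the
second, put $D=2+xu-u^2>0$. At $u=u_0$ the equation $Q=0$ gives
\[
d=\frac{(1+xu)(x+u)}D,\qquad u+y=\frac{(x+u)(1-u^2)}D .
\]
Since $R'=2(u+y)-2x(1-u^2)$, substitution gives, at $u=u_0$,
\begin{align*}
R-\tfrac12(1+y)R'&=(1-u^2)(1+x)(1+xu)(2-x-u)/D>0,\\
R+\tfrac12(1-y)R'&=(1-u^2)(1-x)(1+xu)(2+x+u)/D>0 .
\end{align*}
Thus $-2/(1-y)<\beta<2/(1+y)$. These two bounds are the values of $R'/R$ at
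$u=-1$ and $u=1$. So the polynomial $R'-\beta R$, of degree at most two in $u$, is
negative at $-1$, zero at $u_0$ and positive at $1$. It therefore has the sign of
$Q$ on $[-1,1]$, and \eqref{Gprime} is positive.

It follows that $G$ has at most one zero, that this zero is simple, and that $G>0$
to its right. By Lemma \ref{l3} the zero exists for $d<d_0$ and does not exist for
$d>d_0$. It does not exist for $d=d_0$ either, since a simple zero would persist
for slightly larger $d$. We call it $x_1$. It satisfies $x_1>d/2$ and
$f''(x_1)>0$.

\subsection*{Case III: $-2<p<1$}

Let $\omega$ be the probability measure on $(0,1)$ with density proportional to
$\sigma^m(1-\sigma)^{-m}$. For $N\ge1$ we have
$(m)_N/N!=m\int\sigma^{N-1}d\omega$. So Lemma \ref{l2} gives
\begin{equation}\label{fprime}
\frac{f'}m=\int_0^1a^{-3/2}b^{-m-1}S\,d\omega .
\end{equation}
We divide the interval $(d-1,1)$ into three parts.

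\medskip\noindent\emph{The part $d/2\le x\le d$.} Here $y\le0\le x+y$, and the two
numbers are not both zero. So $S>0$ by \eqref{S2}, and $f'/m>0$.

\medskip\noindent\emph{The part $d-1<x<d/2$.} Put $k=-y$, so that $|x|<k<1$. If
$p<0$, then $S>0$ by \eqref{S1} and there is no zero.

Let $0<p<1$. At $k=\sigma=1$ we have $S=-p(1-x^2)(1+x)<0$, and
$(1-\sigma)^{-m-1}$ is not $\omega$-integrable. Hence $f'\to-\infty$ as
$x\to d-1$. Since $f'(d/2)>0$, there is a zero. By \eqref{S2},
\[
\frac{f'}{m(1-p)k}=\int_0^1(1-\chi)\,w\,d\omega,
\]
where
\[
\chi=\frac{d^2(k-x)\,\sigma}{(1-p)\,k\,a\,(1+xk\sigma)},\qquad
w=a^{-1/2}b^{-m-1}(1+xk\sigma).
\]
We regard these as functions of $k$ and $\sigma$, with $x=d-k$. Then
\begin{align*}
\partial_\sigma\log\chi&=\frac1{\sigma(1+xk\sigma)}+\frac{x^2}a,\\
\partial_k\log\chi&=\frac{k+x}{k(k-x)}-\frac{2x\sigma}a+\frac{(k-x)\sigma}{1+xk\sigma},\\
\partial_\sigma\partial_k\log w&=\frac{2(m+1)k}{b^2}-\frac x{a^2}-\frac{k-x}{(1+xk\sigma)^2}.
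\end{align*}
All three expressions are positive. The first clearly is. The second clearly is if
$x\le0$, and for $x>0$ we use
\[
\frac{2x\sigma}a<\frac1{1-x}<\frac1{k-x}<\frac{k+x}{k(k-x)} .
\]
For the third, $a$ and $1+xk\sigma$ both exceed $b$, and
$\max\{x,0\}+k-x<2k$.

At a zero of $f'$ the function $1-\chi$ changes sign once, from positive to
negative, and $\int(1-\chi)w\,d\omega=0$. Since $\partial_k\log w$ increases with
$\sigma$,
\[
\partial_k\int(1-\chi)w\,d\omega
=-\int\chi_kw\,d\omega+\int(1-\chi)\,w\,\partial_k\log w\,d\omega<0 .
\]
So $f''>0$ at every zero. Therefore this part contains exactly one zero $x_0$, and
$f''(x_0)>0$.

\medskip\noindent\emph{The part $d<x<1$.} Here $d<1$ and $0<y<x$. Put
$\Phi=\int a^{-1/2}b^{-m}d\omega$. Let $\E$, $\Cov$ and $\Var$ refer to the
probability measure $\Phi^{-1}a^{-1/2}b^{-m}d\omega$. By \eqref{S3} and
\eqref{fprime},
\begin{equation}\label{Z}
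f'=m\,\Phi Z,\qquad Z=d\,\Xi-(1-p)\,y,\qquad \Xi=\E g .
\end{equation}

\begin{lemma}\label{l4}
If $-2<p<1$ and $0\le y<x<1$, then $\Xi''>0$.
\end{lemma}

\begin{proof}
Put $i=\sigma/a$, $j=\sigma/b$, $I=xi$ and $J=yj$. Then $I'=i+2I^2$ and
$J'=j+2J^2$. The logarithmic derivative of the weight $a^{-1/2}b^{-m}$ is
$\phi=I+pJ$. Moreover
\[
g=\frac1a-\frac pb-(1-p),\qquad g'=\frac{2I}a-\frac{2pJ}b,\qquad
g''=\frac{2i+8I^2}a-p\,\frac{2j+8J^2}b .
\]
Differentiating under the integral sign gives $\Xi'=\E g'+\Cov(g,\phi)$ and
\begin{equation}\label{Xi2}
\Xi''=\E g''+2\Cov(g',\phi)+\Cov(g,\phi')+\E\big[(g-\E g)(\phi-\E\phi)^2\big].
\end{equation}
Each of $1/a$, $i$, $I$, $I'$, $I/a$ is a power series in $\sigma$ with nonnegative
coefficients. These coefficients dominate those of $1/b$, $j$, $J$, $J'$, $J/b$
respectively. Since $p<1$, it follows that $g$, $g'$, $I-J$ and $I'-J'$ are
nonnegative and nondecreasing in $\sigma$. We shall use Chebyshev's inequality: two
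nondecreasing functions have nonnegative covariance. Note also that
$g\le1/a-p/b$, and that the last term of \eqref{Xi2} is at least $-\E g\,\Var\phi$.

Suppose $0<p<1$. Then $\phi$ and $\phi'$ are nondecreasing, so both covariances in
\eqref{Xi2} are nonnegative. Since $0\le\phi\le2I$,
\[
\E g\,\Var\phi\le4\,\E g\,\E I^2\le4\,\E[gI^2]\le4\,\E\Big[\frac{I^2}a-p\frac{J^2}b\Big]<\E g'' .
\]
Hence $\Xi''>0$.

Suppose $p=-s$ with $0<s<2$. Writing $\phi=(I-J)+(1-s)J$, we get
\begin{equation}\label{cov}
\Cov(g',\phi)\ge-\E[g'J],\qquad \Cov(g,\phi')\ge-\E[gJ'],\qquad
\Cov(g,\phi)\ge-\E[gJ].
\end{equation}
Also $|\partial_\sigma\phi|\le\partial_\sigma I$. Hence $\Var\phi\le\Var I\le\E I^2$
and $\E g\,\Var\phi\le\E[gI^2]$. So $\Xi''$ is at least the mean of
$g''-2g'J-g(J'+I^2)$. Using $g\le1/a+s/b$, we bound this function from below by
\[
\frac{2i-j+7I^2-4IJ-2J^2}a+s\,\frac{j+2J^2-I^2}b
\ \ge\ \frac{7I^2-4IJ-2J^2+s(2J^2-I^2)}b .
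\]
The last step uses $i\ge j$, $I\ge J$ and $a\le b$. The last numerator is affine in
$s$. It is at least $I^2$ for $s=0$ and equals $5I^2-4IJ+2J^2$ for $s=2$, so it is
positive.
\end{proof}

Regard $Z$ as a function on the triangle $y\ge0$, $d>0$, $y+d<1$. By Lemma
\ref{l4}, $Z_{yy}>0$. For fixed $y$ it is strictly increasing in $d$, because
$\Xi>0$ and
\[
\partial_x\Xi=\E[2I/a]+\Cov(g,I)>0 .
\]
Also $Z(0,d)>0$.

Let $\mathcal N$ be the set of those $d$ for which $Z(\cdot,d)$ takes a negative
value. It is open, and it contains all small $d$, since $Z(1/2,d)\to-(1-p)/2$ as
$d\to0$. By monotonicity it is an interval $(0,d_1)$, and $Z>0$ for $d>d_1$. For
small $y$ and $d\ge1/2$ we have $Z(y,d)\ge Z(y,1/2)>0$, so $d_1<1$.

It remains to examine the edge $x=1$, $0<y<1$. Near it $\Phi$ is bounded, because
$m<1/2$.

If $-1\le p<1$, then $(1-\sigma)^{-3/2}$ is not $\omega$-integrable. So
$Z\to+\infty$ at this edge. By convexity there are exactly two zeros, both simple,
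for $d<d_1$.

If $-2<p<-1$, then $(1-\sigma)^{-3/2}$ is $\omega$-integrable, and $Z$ extends
continuously to the edge. By \eqref{fG} and \eqref{Z} we have $\Phi Z=-2G$. So by
Lemma \ref{l3} the boundary value of $Z$ has the sign of $d-d_0$. By \eqref{cov},
$\Xi'\ge\E[2I/a]-\E[gJ]$. As $x\to1$ the second mean stays bounded, while the first
tends to $+\infty$ because $(1-\sigma)^{-5/2}$ is not $\omega$-integrable. Thus for
$d=d_0$ the function $Z$ is negative just to the left of $x=1$, and so $d_0<d_1$.
By convexity there is exactly one zero for $d\le d_0$, and there are exactly two
for $d_0<d<d_1$. All of them are simple.

Finally let $d=d_1$. Points where $Z<0$ accumulate on the line $d=d_1$. They cannot
accumulate at $y=0$ or at $x=1$, since $Z$ is positive near those two points. So
$Z(\cdot,d_1)$ is nonnegative and vanishes at an interior point. As $Z_{yy}>0$,
this zero is unique and double.

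We call the simple zeros in this part $x_1$ and, when there is a second one, $x_2$.
Then $Z'(x_1)<0<Z'(x_2)$. By \eqref{Z}, $\varepsilon f''(x_1)>0>\varepsilon f''(x_2)$.

\subsection*{Conclusion of the proof}

Cases I--III prove (c). They also show that
\begin{equation}\label{signs}
f''(x_0)>0,\qquad \varepsilon f''(x_1)>0,\qquad \varepsilon f''(x_2)<0,
\end{equation}
and that $G(d/2)\neq0$ for $p\ne1$.

For $p\ne1$, Lemma \ref{l1} and \eqref{fG} show that the critical points of $F$ are
the points $(x,0)$ with $x\in(d-1,1)$ and $G(x)=0$. The Hessian there is diagonal.
By Lemma \ref{l1}(ii) and \eqref{signs} it is definite at $x_0$ and $x_1$, and it
has negative determinant at $x_2$.

For $p=1$ we have $F(z)=f(d/2-\rho)$, and $f'$ vanishes only at $d/2$. So the only
critical point is $c/2$, which is present when $d<2$. Its Hessian is $f''(d/2)$
times the identity.

Statements (a), (b) and (d) now follow from Proposition \ref{p1}. The symmetry in
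(b) follows from uniqueness, because reflection in the line of the centers,
combined with time reversal, preserves both the system and the oriented ellipse
$\mathcal E_x$. Theorem \ref{t1} is proved. \qed

\section{Proof of Theorem \ref{t2}}

The averaged system has Hamiltonian $-d^pF$. Its area form is a constant multiple
of $dz_1\wedge dz_2/\sqrt{1-|z|^2}$, and $z^*=(x_1,0)$ is a center of it. By
Proposition \ref{p2} it suffices to show that this center is not isochronous.
Suppose that all orbits near $z^*$ have the same minimal period $T$.

If $x_2$ does not exist, put $x_2=1$. This happens only for $p\ge1$ or $p<-1$. The
function $\varepsilon f$ increases on $(x_1,x_2)$. Let $h\le\infty$ be its limit at
$x_2$, and let $\Omega$ be the component containing $z^*$ of
\[
\{z:\ \rho<x_2-d/2,\ \ \varepsilon F(z)<h\}.
\]
By \eqref{circle}, the part of $\Omega$ where $\varepsilon F\le h_1$ is compact for
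each $h_1<h$. So $\Omega$ is invariant and the flow on it is complete. By
analyticity the time-$T$ map is the identity on $\Omega$. Note that $\Omega$
contains the points $(x,0)$ with $x_1\le x<x_2$.

\medskip\noindent\emph{Case I: $p\ge1$.} Here $h=\infty$ and $\Omega$ is the disc
$\rho<1-d/2$. On this disc $F$ is proper and $z^*$ is its only critical point. So
all the other level sets are closed orbits around $z^*$. Their minimal period is
continuous and divides $T$, hence it equals $T$. The derivative of the area of
$\{F\le h_1\}$ with respect to $h_1$ is a fixed multiple of that period. Thus the
area tends to infinity with $h_1$. This is impossible, because the whole unit disc
has finite area.

\medskip\noindent\emph{Case II: $x_2<1$.} The point $(x_2,0)$ is a hyperbolic
saddle. As $x\to x_2$ from the left, the orbit through $(x,0)$ stays arbitrarily
close to the saddle during the time $T$. It is closed and nonconstant, but there
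are no such orbits near a hyperbolic saddle.

\medskip\noindent\emph{Case III: $x_2=1$ and $p=-s<-1$.} Near $(1,0)$ we use the
polar angle $\vartheta$ of $z$ and the angular momentum $C=\sqrt{1-|z|^2}$. These
are canonical coordinates up to a constant factor. With $e=\sqrt{1-C^2}$,
\[
F=\big\langle(1+e\cos E)\,|q-c|^s\big\rangle,\qquad
q_1+\mathrm iq_2=\exp(\mathrm i\vartheta)\,(e+\cos E+\mathrm iC\sin E).
\]
This formula defines $F$ in a full neighborhood of $(\vartheta,C)=(0,0)$, as an even
function of each variable. Since $|q-c|\ge|1+e\cos E-d|$, the second derivatives of
the integrand are
\[
O\big(1+|1+e\cos E-d|^{s-2}\big).
\]
The integral of this bound in $E$ is uniformly bounded, because $s>1$ and
$|1-d|<1$. Hence $\nabla F=O(|\vartheta|+|C|)$.

By Gronwall's inequality, as $x\to1$ the closed orbit through $(x,0)$ shrinks to
the point $(1,0)$. This orbit lies in the disc $\rho<1-d/2$, so it surrounds an
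equilibrium in that disc arbitrarily close to $(1,0)$. But the only equilibrium is
$z^*$.

\medskip
Each case gives a contradiction, so Proposition \ref{p2} applies. The periodic
orbits it provides stay close to $\mathcal E_{x_1}$ and are therefore
collision-free. Theorem \ref{t2} is proved. \qed

\section*{Appendix}

We recall the results of averaging theory used above (cf.\ \cite{Moser},
\cite{YPMD}). In the variables $(L,\ell,\zeta)$ of Poincar\'e, where $\ell$ is the
mean longitude and $\zeta\in\mathbb R^2$, the Hamiltonian near a direct admissible
ellipse is analytic and has the form
\[
\mathcal H=-\frac1{2L^2}+\mu\,\mathcal H_1(L,\ell,\zeta).
\]
Let $L_0=(-2\mathcal H_0)^{-1/2}$ and
$K(\zeta)=L_0^3\int_0^{2\pi}\mathcal H_1(L_0,\ell,\zeta)\,d\ell$. On the level
$\mathcal H=\mathcal H_0$ we take $\ell$ as independent variable. The return map to
$\ell=0$ is analytic and area preserving, and its iterates satisfy
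\begin{equation}\label{return}
\Pi_\mu^n(\zeta)=\zeta+n\mu\,\mathbb J\nabla K(\zeta)+O(\mu^2)
\end{equation}
for each fixed $n$, where $\mathbb J$ is the standard symplectic matrix.

\begin{proposition}\label{p1}
If the ellipse $\zeta_0$ can be continued, then $\nabla K(\zeta_0)=0$. A
nondegenerate critical point $\zeta_0$ of $K$ continues to a fixed point
$\zeta_\mu$ of $\Pi_\mu$, analytic in $\mu$. For each fixed $n$ and small $\mu>0$,
it is the only fixed point of $\Pi_\mu^n$ near $\zeta_0$. It is elliptic if
$\det D^2K(\zeta_0)>0$ and hyperbolic if $\det D^2K(\zeta_0)<0$.
\end{proposition}

\begin{proof}
Orbits of bounded period give, along a subsequence, fixed points of one iterate
$\Pi_\mu^n$. Dividing \eqref{return} by $\mu$ proves the first assertion. The
implicit function theorem applied to $(\Pi_\mu^n-\mathrm{id})/\mu$ gives existence
and uniqueness. Finally $\det D\Pi_\mu=1$, so
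\[
2-\operatorname{tr}D\Pi_\mu(\zeta_\mu)=\det\big(D\Pi_\mu(\zeta_\mu)-\mathrm{id}\big)
=\mu^2\det D^2K(\zeta_0)+O(\mu^3).\qedhere
\]
\end{proof}

\begin{proposition}\label{p2}
Let $\zeta_0$ be a nondegenerate extremum of $K$ which is not an isochronous center
of the flow of $K$. Then, for small $\mu>0$, the fixed point $\zeta_\mu$ is
Lyapunov stable and is a limit of other periodic points of $\Pi_\mu$.
\end{proposition}

\begin{proof}
We use two classical theorems \cite[\S\S24, 34]{SM}. Consider an elliptic fixed
point of an analytic area-preserving map. Suppose that its multipliers are not
roots of unity of order at most $2l+2$, and that one of its first $l$ Birkhoff twist
coefficients is nonzero. Then the point is stable (Moser) and is a limit of other
periodic points (Birkhoff).

Near $\zeta_0$, the function $K$ is an analytic function of the action
$\mathcal I$. It is not affine in $\mathcal I$, so some power $\mathcal I^n$ with
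$n\ge2$ has a nonzero coefficient. Translate $\zeta_\mu$ to the origin. The
$(2n-1)$-jets of area-preserving maps fixing the origin form a Lie group, in which
the jets of $\Pi_\mu$ are an analytic curve through the identity. Taking the
logarithm, we see that the jet of $\Pi_\mu$ is that of the time-$\mu$ map of a
polynomial Hamiltonian $K_\mu$ of degree at most $2n$. By \eqref{return}, $K_\mu$
tends to the Taylor polynomial of $K-K(\zeta_0)$ at $\zeta_0$.

The Birkhoff coefficients of $K_\mu$ are continuous in $\mu$, so the coefficient of
$\mathcal I^n$ is nonzero for small $\mu$. The multipliers of $\zeta_\mu$ are
$\exp(\pm\mathrm i\mu\alpha_\mu)$ with $\alpha_\mu\to\alpha_0\ne0$. For small
$\mu>0$ they are not roots of unity of order at most $2n$. Hence the two theorems
apply with $l=n-1$.
\end{proof}

\end{document}
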